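\documentclass{scrartcl}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\bc}{\mathbf{c}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EXP}{\mathbf{E}}
\newcommand{\PROB}{\mathbf{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\LARGE\bfseries A counting proof that over-parametrized deep neural
networks do not generalize well}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{0.3cm}

\noindent
\textbf{Abstract}\\
Kohler and Krzy\.zak proved that gradient descent nearly minimizes the
empirical $L_2$ risk of an over-parametrized deep network with logistic
activation function, and that the resulting regression estimate therefore
misses the minimax rate of convergence. We give short, self-contained proofs of
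both of their theorems, with sharper bounds. The main step compares two
numbers: every design point is singled out by at least $5n^6$ of the initial
subnetworks, whereas at any time of the training at most $4n^6$ subnetworks are
far from their initial position.

\section{Introduction}
\label{se1}

Deep neural networks are often trained with far more weights than
observations. Nonparametric regression is a convenient setting in which to
study the consequences. Let $(X,Y)$, $(X_1,Y_1)$, \dots, $(X_n,Y_n)$ be
independent and identically distributed with values in $\R^d\times\R$ and
$\EXP Y^2<\infty$. An estimate $m_n$ of the regression function
$m(x)=\EXP\{Y|X=x\}$ is computed from the data
$\D_n=((X_1,Y_1),\dots,(X_n,Y_n))$ and is judged by its $L_2$ error
\[
\int|m_n(x)-m(x)|^2\,\PROB_X(dx),
\]
cf.\ Gy\"orfi et al.\ (2002).

Several authors have shown that gradient descent makes the training error of
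a sufficiently large network small, among them Allen-Zhu, Li and Song (2019),
Du et al.\ (2019) and Oymak and Soltanolkotabi (2020). Kohler and Krzy\.zak
(2019) proved this for a linear combination of many small deep networks with
logistic activation function, all of whose weights are trained. They also proved
that, for a suitable discrete design, such a small training error keeps the
expected $L_2$ error away from zero.

Their optimization result rests on eight lemmas and a proof in six steps. For
each design point they select one subnetwork which approximates the indicator
of this point, and they follow it through the whole training. Its output
neuron is saturated up to an error $e^{-n}$, so the derivatives with respect to
its inner weights are exponentially small, so these weights hardly change, so
the neuron stays saturated. Later work on this topology, e.g., Drews and Kohler
(2022) and Kohler (2025), treats other initializations and much shorter
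training, for which the estimate does generalize. It also rests on the fact
that the relevant inner weights change little.

In this paper we show that no particular subnetwork has to be followed. The
usual descent inequality bounds the squared Euclidean distance of the weight
vector from its starting value by $4n^6$. Hence at any time at most $4n^6$
subnetworks are displaced by more than one. The initialization provides at
least $5n^6$ approximate indicators of each design point, all of which tolerate
such a displacement. So $n^6$ of them are always intact, and it does not matter
which ones. The saturation argument and its circular dependence between weights
and gradients disappear.

The other parts of the proof become shorter as well. We bound the gradient from
below by looking only at the largest residual. A row sum of the Hessian
replaces the Lipschitz estimates for the network and its derivatives. One
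explicit weight vector replaces a system of thirteen conditions on the weights.
And for the lower bound on the $L_2$ error we use only those design points which
occur exactly once.

Several ingredients are not new, although we prove everything we need from
them. Indicator subnetworks, the use of the outer weights to obtain a gradient
inequality in the sense of Polyak (1963), and the distribution in Theorem
\ref{th2} come from Kohler and Krzy\.zak (2019). The distance bound is standard.
It occurs in the proof of their Lemma 4, where it serves to keep the weights
bounded, and in Lemma 1 of Drews and Kohler (2022). Turning a Euclidean bound
into a bound on a number of neurons is familiar from ReLU networks, where
Allen-Zhu, Li and Song (2019) and Oymak and Soltanolkotabi (2020) count sign
changes in this way. Our contribution is to apply such a count to redundant
indicator subnetworks.

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the Euclidean and the maximum
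norm, $x^{(j)}$ for the components of $x\in\R^d$, $|S|$ for the cardinality of a
finite set and $I_A$ for the indicator of $A$. For $p=q+s$ with $q\in\N_0$ and
$0<s\le1$, a function is $(p,C)$--smooth if its partial derivatives of order $q$
exist and are H\"older continuous with exponent $s$ and constant $C$.

Section \ref{se2} describes the estimate, Section \ref{se3} states the results,
and Section \ref{se4} contains the proofs.

\section{The over-parametrized regression estimate}
\label{se2}

The estimate is that of Kohler and Krzy\.zak (2019), in lighter notation. Let
$\sigma(s)=1/(1+e^{-s})$. A \emph{subnetwork} has $k_0$ neurons in each of the
layers $1,\dots,L-1$ and one output neuron in layer $L$. Starting with
$h_j^{(0)}=x^{(j)}$ $(j=1,\dots,d)$, it computes
\begin{equation}
\label{se2eq1}
h_i^{(r)}=\sigma\big(s_i^{(r)}\big),\qquad
s_i^{(r)}=w_{i,0}^{(r)}+\sum_j w_{i,j}^{(r)}\,h_j^{(r-1)}
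\qquad(r=1,\dots,L).
\end{equation}
We denote its output $h_1^{(L)}$ by $\varphi(\bw,x)$, where $\bw$ is the vector
of its
\[
D=(L-2)(k_0^2+k_0)+k_0(d+2)+1
\]
weights. The whole network and its empirical $L_2$ risk are
\[
f_\bc(x)=a_0+\sum_{k=1}^{k_n}a_k\,\varphi(\bw_k,x)
\qquad\mbox{and}\qquad
F_n(\bc)=\frac1n\sum_{i=1}^n|f_\bc(X_i)-Y_i|^2,
\]
where $\bc=(a_0,\dots,a_{k_n},\bw_1,\dots,\bw_{k_n})$. In the starting vector
$\bc^{(0)}$ all $a_k$ are zero, and all components of the $\bw_k$ are drawn
uniformly from $[-n^4,n^4]$, independently of each other and of the data.
Gradient descent computes
\[
\bc^{(t+1)}=\bc^{(t)}-\lambda_n\nabla F_n(\bc^{(t)})\qquad(t=0,\dots,t_n-1),
\]
and the estimate is $m_n=f_{\bc^{(t_n)}}$. We compare its training error with
\[
F_n^*=\min_{g:\R^d\to\R}\frac1n\sum_{i=1}^n|g(X_i)-Y_i|^2,
\]
which can be positive because design points may coincide.

\section{Main results}
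\label{se3}

We begin with the training error.

\begin{theorem}
\label{th1}
Let $k_0\ge2d$ and $L\ge2$, and let $k_n,t_n\in\N$ and $\lambda_n>0$ satisfy
\begin{equation}
\label{th1eq1}
k_n\ge n^{4D+7},\qquad
\lambda_n\le\frac{1}{k_n\,n^{8L+9}},\qquad
t_n\lambda_n=2n^2.
\end{equation}
Let $n$ be sufficiently large, depending only on $d$, $k_0$ and $L$, and fix
any data such that for all $i,j$
\begin{equation}
\label{th1eq2}
\|X_i\|_\infty\le1,\qquad |Y_i|\le n^2,\qquad
\|X_i-X_j\|_\infty\ge\frac1{(n+1)^3}\ \mbox{ if }X_i\ne X_j.
\end{equation}
Then, with probability at least $1-4n^{-6}$ over the choice of $\bc^{(0)}$,
\[
F_n(\bc^{(t_n)})\le F_n^*+n^4\exp(-n^6).
\]
\end{theorem}

\noindent
\textbf{Remark 1.} In terms of $D$, the parameters in Theorem 1 of Kohler and
Krzy\.zak (2019) are
\[
k_n=n^{5D+2},\qquad\lambda_n=n^{-(8D+16L+7)},\qquad t_n=2n^{8D+16L+9}.
\]
They satisfy (\ref{th1eq1}) because $D\ge7$. That theorem assumes
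(\ref{th1eq2}) and asserts the bound $F_n^*+1/(n\log n)$ with probability at
least $1-1/n$, so it is contained in Theorem \ref{th1}.
\medskip

The second theorem applies to any estimate with a nearly minimal training
error.

\begin{theorem}
\label{th2}
Let $n\ge2$, $b>0$, $\kappa_n>0$ and $\eta\in[0,1]$. Let $X$ be uniformly
distributed on the points $(k/n,0,\dots,0)$ $(k=1,\dots,n)$, and let $Y$ be
independent of $X$ and uniformly distributed on $\{-b,b\}$, so that $m=0$. Let
$m_n$ be a possibly randomized estimate for which the event
\[
A=\left\{\frac1n\sum_{i=1}^n|m_n(X_i)-Y_i|^2\le F_n^*+\kappa_n\right\}
\]
satisfies $\PROB\{A|\D_n\}\ge1-\eta$ almost surely. Then
\[
\EXP\int|m_n(x)-m(x)|^2\,\PROB_X(dx)\ge\frac{(1-\eta)\,b^2}{4}-3\kappa_n.
\]
\end{theorem}

\noindent
\textbf{Remark 2.} In Theorem 2 of Kohler and Krzy\.zak (2019) the estimate
depends on a random vector $U$ independent of the data. It is assumed that $A$
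occurs whenever $U\in C_n$ and distinct design points have distance at least
$\delta_n$, where $\delta_n\le(n+1)^{-3}$. The points above have distance at
least $1/n$, so Theorem \ref{th2} applies with $b=1$ and $\eta=\PROB_U(C_n^c)$.
For $n\ge3$ this implies their lower bound
$\frac15-n\kappa_n-\frac12\PROB_U(C_n^c)$.

\begin{corollary}
\label{co1}
For $p,C,c_1>0$ let $\D^{(p,C)}$ consist of the distributions of $(X,Y)$ with
$X\in[0,1]^d$ almost surely, $\sup_x\EXP\{Y^2|X=x\}\le c_1$ and a
$(p,C)$--smooth regression function. For all sufficiently large $n$ the estimate
of Theorem \ref{th1} satisfies
\[
\sup_{(X,Y)\in\D^{(p,C)}}\EXP\int|m_n(x)-m(x)|^2\,\PROB_X(dx)\ge\frac{c_1}5.
\]
\end{corollary}

\noindent
\textbf{Proof.} The distribution in Theorem \ref{th2} with $b=\sqrt{c_1}$
belongs to $\D^{(p,C)}$, and its samples satisfy (\ref{th1eq2}) once $n^2\ge b$.
By Theorem \ref{th1} we may take $\eta=4n^{-6}$ and $\kappa_n=n^4\exp(-n^6)$.
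The resulting lower bound tends to $c_1/4$. \hfill$\Box$
\medskip

\noindent
\textbf{Remark 3.} Kohler and Krzy\.zak (2019) state the corollary with the
constant $1/6$ and without a restriction on $c_1$. Their proof uses
$Y\in\{-1,1\}$ and thus requires $c_1\ge1$. In this case Corollary \ref{co1}
contains their bound. For smaller $c_1$ we claim only $c_1/5$. In either case
the worst-case error does not tend to zero, so the minimax rate
$n^{-2p/(2p+d)}$ (cf.\ Gy\"orfi et al.\ (2002)) is not attained.

\section{Proofs}
\label{se4}

\subsection{Proof of Theorem \ref{th1}}

In this subsection the assumptions of Theorem \ref{th1} are in force, and
constants in $O(\cdot)$ depend only on $d$, $k_0$ and $L$. Since
$f_{\bc^{(0)}}=0$, we have $F_n(\bc^{(0)})\le n^4$. The first lemma holds for
every outcome of the initialization.

\begin{lemma}
\label{le1}
We have
\begin{align}
F_n(\bc^{(t+1)})&\le F_n(\bc^{(t)})-\frac{\lambda_n}2\|\nabla F_n(\bc^{(t)})\|^2
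&&(0\le t<t_n),\label{le1eq1}\\
\|\bc^{(t)}-\bc^{(0)}\|^2&\le4n^6&&(0\le t\le t_n).\label{le1eq2}
\end{align}
\end{lemma}

\noindent
\textbf{Proof.} Set $B=2n^4$, let $\|\bc\|_\infty\le B$ and $\|x\|_\infty\le1$,
and let $\partial_u,\partial_v$ denote derivatives with respect to single
weights. In every subnetwork
\[
\partial_uh_i^{(r)}=O(B^r)\qquad\mbox{and}\qquad
\partial_u\partial_vh_i^{(r)}=O(B^{2r}).
\]
This is trivial for $r=0$. If it holds for $r-1$, the product rule applied to
$s=s_i^{(r)}$ in (\ref{se2eq1}) gives $\partial_us=O(B^r)$ and
$\partial_u\partial_vs=O(B^{2r})$. It then holds for $r$, because $\sigma'$ and
$\sigma''$ are bounded and
\[
\partial_u\sigma(s)=\sigma'(s)\,\partial_us,\qquad
\partial_u\partial_v\sigma(s)
=\sigma''(s)\,\partial_us\,\partial_vs+\sigma'(s)\,\partial_u\partial_vs.
\]
Consequently $\partial_uf_\bc(x)=O(B^{L+1})$ and
$\partial_u\partial_vf_\bc(x)=O(B^{2L+1})$, and the latter derivative vanishes
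unless $u$ and $v$ belong to the same block $(a_k,\bw_k)$ of $D+1$ weights.
There are $O(k_n)$ weights in all, and $f_\bc(X_i)-Y_i=O(k_nB)$. Therefore, for
every $u$, both
\[
|\partial_uF_n(\bc)|
=\Big|\frac2n\sum_{i=1}^n(f_\bc(X_i)-Y_i)\,\partial_uf_\bc(X_i)\Big|
\]
and
\[
\sum_v|\partial_u\partial_vF_n(\bc)|
=\sum_v\Big|\frac2n\sum_{i=1}^n\Big(\partial_uf_\bc(X_i)\,\partial_vf_\bc(X_i)
+(f_\bc(X_i)-Y_i)\,\partial_u\partial_vf_\bc(X_i)\Big)\Big|
\]
are $O(k_nB^{2L+2})=O(k_nn^{8L+8})$. By (\ref{th1eq1}) they are at most
$1/\lambda_n$ for large $n$. No eigenvalue of a symmetric matrix exceeds its
largest absolute row sum. So on the cube $\|\bc\|_\infty\le B$ the eigenvalues
of the Hessian of $F_n$ are at most $1/\lambda_n$, and a gradient step from a
point of this cube changes each weight by at most one.

Now let $t\le t_n$ and assume (\ref{le1eq1}) for all earlier times. The
Cauchy--Schwarz inequality and a telescoping sum give
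\[
\|\bc^{(t)}-\bc^{(0)}\|^2
\le t\lambda_n^2\sum_{\tau<t}\|\nabla F_n(\bc^{(\tau)})\|^2
\le2t\lambda_nF_n(\bc^{(0)})\le4n^6,
\]
which is (\ref{le1eq2}). In particular
$\|\bc^{(t)}\|_\infty\le n^4+2n^3\le B-1$. If $t<t_n$, the segment from
$\bc^{(t)}$ to $\bc^{(t+1)}$ thus lies in the cube, and Taylor's formula yields
\[
F_n(\bc^{(t+1)})\le F_n(\bc^{(t)})-\lambda_n\|\nabla F_n(\bc^{(t)})\|^2
+\frac1{2\lambda_n}\|\lambda_n\nabla F_n(\bc^{(t)})\|^2.
\]
This is (\ref{le1eq1}) at time $t$, and the lemma follows by induction.
\hfill$\Box$
\medskip

The second lemma provides a cube of weight vectors which single out a given
point.

\begin{lemma}
\label{le2}
For every $l\in\{1,\dots,n\}$ there is $\bw_l^*\in\R^D$ with
$\|\bw_l^*\|_\infty\le n^4-1$ such that $\|\bw-\bw_l^*\|_\infty\le2$ implies
\begin{equation}
\label{le2eq1}
\left|\varphi(\bw,X_i)-I_{\{X_i=X_l\}}\right|\le\frac1{2n}\qquad(i=1,\dots,n).
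\end{equation}
\end{lemma}

\noindent
\textbf{Proof.} We define $\bw_l^*$ by prescribing the affine functions in
(\ref{se2eq1}):
\begin{align*}
&\pm\frac{n^4}2\big(x^{(j)}-X_l^{(j)}\big)-\frac n4\quad(j=1,\dots,d)
&&\mbox{for the first $2d$ neurons of layer $1$,}\\
&n\Big(\frac12-\sum_{j=1}^{2d}h_j^{(1)}\Big)
&&\mbox{for the first neuron of layer $2$,}\\
&n\Big(h_1^{(r-1)}-\frac12\Big)
&&\mbox{for the first neuron of layer $r=3,\dots,L$.}
\end{align*}
All other weights are zero. Then $\|\bw_l^*\|_\infty\le n^4/2+n/4\le n^4-1$.

Consider the subnetwork with weights $\bw$ at $x=X_i$. Call a neuron \emph{on}
if its output is at least $1-1/(2n)$, and \emph{off} if its output is at most
$1/(2n)$. A neuron has at most $k_0$ inputs, all in $[-1,1]$. Hence the argument
of $\sigma$ differs by at most $2(k_0+1)$ from the prescribed function evaluated
at the same inputs. Since $\sigma(-s)=1-\sigma(s)\le e^{-s}$, for large $n$ the
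neuron is on if this prescribed value is at least $n/8$, and off if it is at
most $-n/8$.

If $X_i=X_l$, the first $2d$ neurons of layer $1$ are off. The prescribed value
in layer $2$ is then at least $n/2-d$, so that neuron is on. If $X_i\ne X_l$,
then by (\ref{th1eq2}) one of the $2d$ prescribed values in layer $1$ is at
least $n^4/(2(n+1)^3)-n/4\ge n/8$, and its neuron is on. The prescribed value in
layer $2$ is then at most $-(n-1)/2$, so that neuron is off. In each further
layer the prescribed value is at least $(n-1)/2$ if the preceding first neuron
is on, and at most $-(n-1)/2$ if it is off. So the state is passed on to the
output. \hfill$\Box$
\medskip

\noindent
\textbf{Proof of Theorem \ref{th1}.}
In the \emph{first step} we count subnetworks. Let
\[
S_l=\big\{k\,:\,\|\bw_k^{(0)}-\bw_l^*\|_\infty\le1\big\}\qquad(l=1,\dots,n).
\]
The cube in this definition has side length $2$ and lies in $[-n^4,n^4]^D$.
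Thus $|S_l|$ is binomially distributed with mean $\mu=k_nn^{-4D}\ge n^7$, and
Chebyshev's inequality gives $\PROB\{|S_l|<\mu/2\}\le4/\mu$. For $n\ge10$ it
follows that, with probability at least $1-4n^{-6}$,
\[
|S_l|\ge5n^6\qquad(l=1,\dots,n).
\]
We work on this event. By (\ref{le1eq2}), at any time $t$ at most $4n^6$
indices $k$ satisfy $\|\bw_k^{(t)}-\bw_k^{(0)}\|>1$. By Lemma \ref{le2}, for
every $t$ and every $l$ there are therefore at least $n^6$ indices $k\in S_l$
such that $\bw=\bw_k^{(t)}$ satisfies (\ref{le2eq1}).

In the \emph{second step} we deduce that the risk decreases geometrically. Let
$(\bar Y_i)_i$ be the orthogonal projection of $(Y_i)_i\in\R^n$ onto the
subspace of all vectors of the form $(g(X_i))_i$ with $g:\R^d\to\R$. By
Pythagoras' theorem,
\begin{equation}
\label{pth1eq1}
F_n(\bc)-F_n^*=\frac1n\sum_{i=1}^n(f_\bc(X_i)-\bar Y_i)^2
\qquad\mbox{for all }\bc.
\end{equation}
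Fix $t<t_n$, put $e_i=f_{\bc^{(t)}}(X_i)-\bar Y_i$, and choose $l$ such that
$|e_l|$ is maximal. Note that $e_i=e_l$ whenever $X_i=X_l$. For each of the
indices $k$ found in the first step, (\ref{pth1eq1}) and (\ref{le2eq1}) give
\[
\left|\frac{\partial F_n}{\partial a_k}(\bc^{(t)})\right|
=\frac2n\Big|\sum_{i=1}^ne_i\,\varphi(\bw_k^{(t)},X_i)\Big|
\ge\frac2n\bigg(\Big|\sum_{i:X_i=X_l}e_i\Big|-\frac1{2n}\sum_{i=1}^n|e_i|\bigg)
\ge\frac{|e_l|}n.
\]
Summing the squares over these indices, we get
\[
\|\nabla F_n(\bc^{(t)})\|^2\ge n^4e_l^2\ge n^4\big(F_n(\bc^{(t)})-F_n^*\big).
\]
By (\ref{le1eq1}), each step thus multiplies the nonnegative quantity
$F_n-F_n^*$ by at most $1-\lambda_nn^4/2\le\exp(-\lambda_nn^4/2)$. Hence
\[
F_n(\bc^{(t_n)})-F_n^*\le F_n(\bc^{(0)})\exp(-t_n\lambda_nn^4/2)
\le n^4\exp(-n^6).
\]
\hfill$\Box$

\subsection{Proof of Theorem \ref{th2}}

Let $J$ be the set of indices $i$ for which the value $X_i$ occurs exactly once
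in the sample. Then
\[
\EXP\frac{|J|}n=\Big(1-\frac1n\Big)^{n-1}\ge\frac1e>\frac13.
\]
Changing the value of $m_n$ at $X_i$ to $Y_i$ for all $i\in J$ removes the
terms with $i\in J$ from its training error and leaves the other terms
unchanged. The new training error is at least $F_n^*$, so on $A$
\[
\frac1n\sum_{i\in J}|m_n(X_i)-Y_i|^2\le\kappa_n.
\]
For real $u,y$ we have $u^2\ge\frac34y^2-3(u-y)^2$, the difference being
$(2u-\frac32y)^2$. The points $X_i$ $(i\in J)$ are distinct and have mass $1/n$
each, and $m=0$. Therefore
\[
\int|m_n(x)-m(x)|^2\,\PROB_X(dx)
\ge I_A\cdot\frac1n\sum_{i\in J}m_n(X_i)^2
\ge\frac{3b^2}4\cdot\frac{|J|}n\cdot I_A-3\kappa_n.
\]
Since $J$ is determined by the data,
\[
\EXP\Big\{\frac{|J|}n\cdot I_A\Big\}
=\EXP\Big\{\frac{|J|}n\cdot\PROB\{A|\D_n\}\Big\}\ge\frac{1-\eta}3,
\]
and taking expectations in the preceding inequality completes the proof.
\hfill$\Box$

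\begin{thebibliography}{9}

\bibitem{ALS19}
Allen-Zhu, Z., Li, Y., and Song, Z. (2019). A convergence theory for deep
learning via over-parameterization. \emph{Proceedings of the 36th International
Conference on Machine Learning}.

\bibitem{DK22}
Drews, S., and Kohler, M. (2022). On the universal consistency of an
over-parametrized deep neural network estimate learned by gradient descent.
arXiv:2208.14283.

\bibitem{Du19}
Du, S. S., Lee, J. D., Li, H., Wang, L., and Zhai, X. (2019). Gradient descent
finds global minima of deep neural networks. \emph{Proceedings of the 36th
International Conference on Machine Learning}. arXiv:1811.03804.

\bibitem{GKKW02}
Gy\"orfi, L., Kohler, M., Krzy\.zak, A., and Walk, H. (2002).
\emph{A Distribution-Free Theory of Nonparametric Regression}. Springer.

\bibitem{K25}
Kohler, M. (2025). On the rate of convergence of an over-parametrized deep
neural network regression estimate learned by gradient descent.
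arXiv:2504.03405.

\bibitem{KK19}
Kohler, M., and Krzy\.zak, A. (2019). Over-parametrized deep neural networks do
not generalize well. arXiv:1912.03925. Journal version: Over-parametrized deep
neural networks minimizing the empirical risk do not generalize well.
\emph{Bernoulli} \textbf{27} (2021), 2564--2597. Theorem and lemma numbers refer
to the preprint.

\bibitem{OS20}
Oymak, S., and Soltanolkotabi, M. (2020). Towards moderate
overparameterization: global convergence guarantees for training shallow neural
networks. \emph{IEEE Journal on Selected Areas in Information Theory}
\textbf{1}. arXiv:1902.04674.

\bibitem{P63}
Polyak, B. T. (1963). Gradient methods for the minimisation of functionals.
\emph{USSR Computational Mathematics and Mathematical Physics} \textbf{3},
864--878.

\end{thebibliography}

\end{document}
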